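\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\diam}{\operatorname{diam}}

\title{A closed surface which survives handlebody attachment\\ outside a finite set of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simple 3--manifold with boundary of any genus. We find one closed immersed surface in $M$, and finitely many curves on $\pa M$, such that the surface is $\pi_1$--injective after every handlebody attachment in which none of these curves bounds a disc. The handlebodies may be replaced by arbitrary 3--manifolds. When $\pa M$ consists of tori, this follows from the existence of closed surfaces with no essential loop homotopic into $\pa M$. We show that in higher genus such surfaces need not exist.
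\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns closed surfaces in a 3--manifold which stay essential when the boundary is filled in. All surfaces and 3--manifolds are orientable. Throughout, $M\ne B^3$ is a connected 3--manifold with non-empty boundary which is \textsl{simple}: compact, irreducible, $\pa$--irreducible, atoroidal and acylindrical. We write $M\cup_\phi\Hc$ for the result of attaching a union $\Hc$ of handlebodies, solid tori included, by a homeomorphism $\phi\colon\pa M\to\pa\Hc$. A \textsl{meridian} is an essential simple closed curve on $\pa M$ which bounds a disc in the attached manifold. A \textsl{surface subgroup} is a subgroup isomorphic to the fundamental group of a closed surface of genus at least two.

Easson \cite{Easson} considered gluing maps of the form $h^n\circ\phi'$ on each boundary component, where $h$ is Anosov, or is pseudo-Anosov with stable lamination of full type. She proved that a given virtually embedded, non-peripheral, $\pi_1$--injective closed surface in $M$ remains $\pi_1$--injective once all the exponents are large. Such surfaces exist by Cooper--Long--Reid \cite{CLR}, so these manifolds have surface subgroups.

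The existence of some surface subgroup is now known in a much wider range. Lackenby \cite{Lackenby} found a finite set of curves on $\pa M$ such that $M\cup_\phi\Hc$ is irreducible, with infinite word hyperbolic fundamental group, unless one of these curves is a meridian. By Perelman's geometrization theorem these manifolds are hyperbolic, and so they have surface subgroups by Kahn--Markovic \cite{KM}. However, the surface obtained in this way changes with $\phi$, it need not lie in $M$, and it comes with no bound on its genus.

For Dehn filling one can keep the surface fixed. After work of Cooper--Long \cite{CL} and Li \cite{Li}, it was proved by Masters--Zhang \cite{MZ} and Baker--Cooper \cite{BC} that if $\pa M$ consists of tori then $M$ contains a closed $\pi_1$--injective surface with no accidental parabolics; see also \cite{CF,KW}. Such a surface survives whenever finitely many slopes are excluded on each torus \cite{Bart}. Our main theorem gives the same conclusion for boundary of any genus.

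\begin{Main}\label{thm:main}
There are a closed connected surface $\Sigma$ of genus at least two immersed in $M$, and a finite set $\Cc$ of essential simple closed curves on $\pa M$, with the following properties.
\begin{enumerate}
\item[(i)] If $\phi$ is any handlebody attachment for which no curve of $\Cc$ is a meridian, then $M\cup_\phi\Hc$ is hyperbolic, and $\Sigma$ is $\pi_1$--injective and quasi-Fuchsian in it.
\item[(ii)] If $N$ is any 3--manifold containing $M$ in its interior, and no curve of $\Cc$ bounds a disc in $N-\operatorname{int}M$, then $\Sigma$ is $\pi_1$--injective in $N$.
\end{enumerate}
\end{Main}

This contains the main theorem of \cite{Easson}. Indeed, for $c\in\Cc$ the curves $h^n\phi'(c)$ converge projectively to the stable lamination of $h$. Under Easson's hypothesis this lamination is not a limit of meridians, so $h^n\phi'(c)$ is not a meridian for large $n$. The hypothesis of Theorem~\ref{thm:main} is much weaker: for instance, it does not ask that the meridians be far from any given curve in the curve graph.

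The surface is supplied by the next theorem. We give $M$, with its boundary tori removed, the finite volume hyperbolic metric with totally geodesic boundary provided by Thurston.

\begin{Main}\label{thm:surface}
The group $\pi_1(M)$ has a convex cocompact surface subgroup $\Gamma$ with the following property. Let $A$ be the intersection of a conjugate of $\Gamma$ with $\pi_1(S)$, where $S$ is a component of $\pa M$. If $S$ is a torus then $A$ is trivial. Otherwise, no embedded geodesic ray in $S$ has a lift which ends in the limit set of $A$.

In particular, no non-trivial element of $\Gamma$ is conjugate to a power of a simple closed curve on $\pa M$.
\end{Main}

Kerber \cite{Kerber} asked which pared 3--manifolds contain a closed $\pi_1$--injective surface with no essential loop homotopic into the paring, and treated books of $I$--bundles. Theorem~\ref{thm:surface} gives one surface which works for every paring of a simple manifold.

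By analogy with the cusped case, one would like all the groups $A$ to be trivial. This is impossible in general.

\begin{Main}\label{thm:windows}
Suppose that $M$ has an ideal triangulation in which every edge has valence at least $12$. Then every surface subgroup of $\pi_1(M)$ has a non-abelian subgroup which is conjugate into the fundamental group of a component of $\pa M$.
\end{Main}

There are such manifolds with connected boundary of every genus $g\ge2$, namely those triangulated with $g$ tetrahedra and a single edge \cite{FMP}. The closest earlier result that we know is a consequence, observed by Agol, of a construction of Manning--Ruffoni \cite{MR}: for certain $M$, every relatively geometric cubulation of $\pi_1(M)$ has some hyperplane stabilizer with infinite intersection with a boundary subgroup.

Our methods also apply to a surface given in advance. Here we replace the dynamical hypothesis of \cite[Theorem 2]{Easson} by a condition on distance. Her gluing maps satisfy this condition for large exponents; see \cite{Hempel,AS}. The curve graph of a torus is taken to be the Farey graph.

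\begin{Main}\label{thm:distance}
Let $\Gamma\le\pi_1(M)$ be a surface subgroup which is not conjugate into the fundamental group of a boundary component. Fix an essential simple closed curve on each component of $\pa M$. There is a constant $d_0$ such that $\Gamma$ injects into $\pi_1(M\cup_\phi\Hc)$ whenever, on each component, every meridian is at distance at least $d_0$ from the fixed curve in the curve graph.
\end{Main}

The construction of $\Sigma$ has three ingredients. The first is the observation of Birman--Series \cite{BS} that embedded geodesic arcs are only polynomially numerous (Section~\ref{sec:E}). The second is the virtual specialness of $\pi_1(M)$, due to Wise \cite{Wise} and Agol \cite{Agol}. In Section~\ref{sec:sparse} we use these to choose a periodic family of hyperplanes which cuts every long embedded arc of the boundary, and yet has only boundedly many members in any ball of a prescribed large radius. This is the main new step. The third ingredient is a construction of paths in the limit set which avoid sparse obstacles (Section~\ref{sec:avoid}). It shows that some region left after cutting along the hyperplanes has a stabilizer which is not free. We find $\Sigma$ in this stabilizer in Section~\ref{sec:construct}.

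In Section~\ref{sec:half} we show that a closed geodesic which dies in a handlebody contains half of a meridian. If all meridians are long, it therefore contains a long embedded arc, and $\Sigma$ was built to stay away from such arcs. In Section~\ref{sec:proof} we combine this with a filling theorem of Groves--Manning \cite{GM2} to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:distance} and~\ref{thm:windows} are proved in Sections~\ref{sec:distance} and~\ref{sec:windows}.

The size of Lackenby's exceptional set is bounded in terms of the genus of $\pa M$. Our argument gives no such bound for $\Cc$, and we do not know whether one holds.

\section{The set of distinguished elements $E$}\label{sec:E}

We regard $G=\pi_1(M)$ as a geometrically finite Kleinian group, and fix a word metric on it. Let $S_1,\dots,S_k$ be the components of $\pa M$, and let $P_i=\pi_1(S_i)\le G$. Every parabolic element of $G$ is conjugate into a toral $P_i$. If $S_i$ is not a torus, then $P_i$ acts cocompactly on a plane $\Pi_i\subset\Hb^3$. In this case we fix $o_i\in\Pi_i$ and put $\delta_i=\diam S_i$.

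We use the following standard facts.
\begin{itemize}
\item $G$ is hyperbolic relative to $P_1,\dots,P_k$. Indeed, it is hyperbolic relative to the toral $P_i$, and the whole collection is malnormal and relatively quasiconvex, so \cite[Theorem 1.1]{Yang} applies.
\item Each $P_i$ is undistorted. A quasigeodesic of $G$ with endpoints in $P_i$ stays within a distance of $P_i$ which depends only on the quasigeodesic constants \cite[Lemma 4.15]{DS}.
\item A finitely generated subgroup of $G$ is undistorted if and only if it is geometrically finite. Such a subgroup is quasiconvex relative to $P_1,\dots,P_k$, and it meets each conjugate of each $P_i$ in a finitely generated group \cite{Hruska}.
\item Every surface subgroup of $G$ is geometrically finite, by work of Thurston and Bonahon; see the proof of \cite[Lemma 3.2]{Easson}.
\end{itemize}

\begin{Def}
A geodesic segment in $\Pi_i$, possibly a point, is \textsl{simple} if it projects injectively to $S_i$. Let $E_i$ be the set of $p\in P_i$ such that some simple segment starts within $\delta_i$ of $o_i$ and ends within $\delta_i$ of $po_i$. If $S_i$ is a torus, let $E_i=P_i$. The elements of $E=\bigcup_iE_i$ are \textsl{distinguished}.
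\end{Def}

Thus if $u,v\in P_i$, and both $uo_i$ and $vo_i$ are within $\delta_i$ of one simple segment, then $u^{-1}v\in E_i$.

\begin{Lem}\label{lem:thin}
\begin{enumerate}
\item[(a)] The number of elements of $E$ of word length at most $n$ is bounded by a polynomial in $n$.
\item[(b)] For every $\lambda\ge1$ there is a finite set $F\subset G$ such that, if $u$ and $v$ lie on a $(\lambda,\lambda)$--quasigeodesic from $1$ to an element of $E$, then $u^{-1}v\in FEF$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a toral $P_i$ both statements follow at once from the second fact above. Suppose that $S_i$ is hyperbolic.

Part (a) is the count of Birman--Series \cite{BS}, which we recall. An element $p\in E_i$ of length at most $n$ comes from an embedded geodesic arc in $S_i$ of length $O(n)$. Fix a geodesic triangulation of $S_i$. After a small perturbation, and after trimming its ends, the arc is a union of $O(n)$ normal arcs with disjoint interiors. It is determined up to normal isotopy by the number of normal arcs of each type, together with the positions of its two free ends among the ends of these normal arcs. There are polynomially many possibilities. Each of them determines $p$ up to a bounded number of choices.

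For (b), the quasigeodesic stays near $P_i$, so it determines a quasigeodesic in $\Pi_i$. By the Morse lemma, the latter stays uniformly near the simple segment associated with its endpoint. Hence $u$ and $v$ are at bounded distance in $G$ from elements $u',v'\in P_i$ such that $u'o_i$ and $v'o_i$ are within $\delta_i$ of that segment. Then $u'^{-1}v'\in E_i$.
\end{proof}

\begin{Def}
A subgroup $\Gamma\le G$ \textsl{avoids} $E$ if $E\cap g\Gamma h$ is finite for all $g,h\in G$.
\end{Def}

\begin{Lem}\label{lem:avoids}
Suppose that $\Gamma$ avoids $E$, and let $A=P_i\cap g^{-1}\Gamma g$. If $S_i$ is a torus then $A$ is trivial. Otherwise, for every $r$, there is a bound on the lengths of the simple segments contained in the $r$--neighbourhood of $Ao_i$.
\end{Lem}

\begin{proof}
In the first case $A$ is finite, hence trivial. In the second, take $u,v\in P_i$ with $uo_i$ and $vo_i$ within $\delta_i$ of the two ends of such a segment. Then $u,v\in AF$, where $F$ is the finite set of elements of $P_i$ which move $o_i$ by at most $r+\delta_i$. So $u^{-1}v$ lies in the finite set $E\cap F^{-1}AF$, and this bounds the length.
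\end{proof}

\section{Choosing a sparse family of hyperplanes}\label{sec:sparse}

We need virtual specialness in the following form.

\begin{Thm}[Agol, Haglund--Wise, Wise]\label{thm:special}
Some finite index subgroup $G_0\le G$ embeds in a finitely generated right-angled Coxeter group, in such a way that it acts freely and cocompactly on a convex subcomplex $X$ of the Davis cube complex.
\end{Thm}

Fundamental groups of complete finite volume hyperbolic 3--manifolds are virtually compact special by \cite{Agol} and \cite[Theorem 17.14]{Wise}, and the form stated here then follows from \cite{HW}. If $M$ has geodesic boundary, apply this to its double along that boundary. The group $G$ is a full relatively quasiconvex subgroup of the fundamental group of the double, so a finite index subgroup of $G$ acts cocompactly on a convex subcomplex by \cite{SW}.

We use the edge-path metric on the vertices of $X$, and fix a vertex $x_0$. A geodesic edge path crosses exactly the hyperplanes which separate its endpoints, and crosses each of them once. Each hyperplane $W$ of $X$ determines a reflection $r_W$ in the Coxeter group. By means of the Tits representation, we regard $r_W$ as a matrix in $GL_d(\Zb)$. The map $W\mapsto r_W$ is injective, and $r_{gW}=gr_Wg^{-1}$ for $g\in G_0$. If $W$ is dual to an edge within distance $n$ of $x_0$, then $r_W$ has word length $O(n)$ in the Coxeter generators, so its entries have size $e^{O(n)}$.

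Fix a $G_0$--equivariant map $\psi$ from $G$ to the vertices of $X$. It is a quasi-isometry.

\begin{Def}
A \textsl{distinguished path} is a subpath of a geodesic edge path in $X$ from $\psi(g)$ to $\psi(ge)$, where $g\in G$ and $e\in E$.
\end{Def}

By Lemma~\ref{lem:thin}(b), the endpoints of a distinguished path are at bounded distance from vertices $\psi(u)$ and $\psi(v)$ with $u^{-1}v\in FEF$, for a fixed finite set $F$. By Lemma~\ref{lem:thin}(a), there is therefore an integer $a$ such that, for large $n$, the pairs of endpoints of distinguished paths of length $n$ fall into at most $n^a$ orbits under $G_0$.

The point of the next proposition is that $m$ does not depend on $\Bc$. The choice of a prime in its proof is familiar from quantitative residual finiteness \cite{BouRabee}. Random colourings of hyperplanes were used, for a different purpose, in \cite{Agol}.

\begin{Prop}\label{prop:sparse}
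There is an integer $m\ge1$ with the following property. For every finite set $\Bc$ of hyperplanes of $X$, there are an integer $n$, a finite index subgroup $G_1\le G_0$ and a $G_1$--invariant set $\Wc$ of hyperplanes such that
\begin{enumerate}
\item[(i)] every distinguished path of length $n$ crosses a hyperplane in $\Wc$;
\item[(ii)] $|\Wc\cap g\Bc|\le m$ for every $g\in G_0$;
\item[(iii)] $\Wc\cap\Bc=\emptyset$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $b=(a+4)d^2$ and $m=2b$. Fix $\Bc$, and let $n$ be large. Choose at most $n^a$ distinguished paths of length $n$, all starting within a bounded distance of $x_0$, which represent every orbit of pairs of endpoints. Let $\Bc_j$ be the set of $n$ hyperplanes crossed by the $j$th path. The set of hyperplanes crossed by any distinguished path of length $n$ is then $g\Bc_j$, for some $j$ and some $g\in G_0$.

For each pair of distinct hyperplanes $W,W'$ which both lie in $\Bc$, or both lie in one $\Bc_j$, choose a non-zero entry of $r_W-r_{W'}$. This gives $O(n^{a+2})$ non-zero integers of size $e^{O(n)}$, so their product has size $e^{O(n^{a+3})}$. By Chebyshev's estimate, the product of the primes up to $x$ exceeds $e^{x/2}$ for large $x$. Hence some prime $q\le n^{a+4}$ divides none of the chosen integers.

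Denote reduction modulo $q$ by a bar. The map $W\mapsto\bar r_W$ is injective on $\Bc$ and on each $\Bc_j$. By conjugation it is injective on each $g\Bc$ and each $g\Bc_j$, and the image of such a set depends on $g$ only through $\bar g$. There are at most $q^{d^2}\le n^b$ possibilities for $\bar g$.

Choose a random subset $U\subset GL_d(\Fb_q)$ by including each matrix independently with probability $n^{-1/2}$. Put
\[
\Wc=\{W:\bar r_W\in U\},\qquad G_1=\{g\in G_0:\bar g=1\}.
\]
Then $\Wc$ is $G_1$--invariant. The probabilities that (i), (ii) and (iii) fail are at most
\[
n^{a+b}(1-n^{-1/2})^n\le n^{a+b}e^{-\sqrt n},\qquad
n^b|\Bc|^{m+1}n^{-(m+1)/2}=|\Bc|^{m+1}n^{-1/2},\qquad
|\Bc|\,n^{-1/2}
\]
respectively. All three tend to zero, so for large $n$ some choice of $U$ works.
\end{proof}

\section{Avoiding obstacles in the limit set}\label{sec:avoid}

Let $\Lambda\subset S^2$ be the limit set of $G$, and let $\widetilde M\subset\Hb^3$ be its convex hull. Fix $o\in\widetilde M$, and give $S^2$ the angular metric seen from $o$. The complement of $\Lambda$ is a possibly empty union of disjoint open round discs of radius at most $\pi/2$, one for each boundary plane of $\widetilde M$. We call them \textsl{holes}. The notation $B(x,s)$ means an open ball.

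\begin{Lem}\label{lem:detour}
There is a constant $\kappa>1$ such that, for all $x\in S^2$ and $0<s\le1/\kappa$, any two points of $\Lambda\cap\pa B(x,s)$ are joined by a path in $\Lambda\cap\big(\overline{B(x,\kappa s)}-B(x,s)\big)$.
\end{Lem}

\begin{proof}
Suppose that two holes have radii $\alpha\le\beta$ and are at distance $\eta\le\alpha$. The distance $\ell$ between the corresponding planes satisfies
\[
\cosh\ell-1=\frac{\cos(\alpha+\beta)-\cos(\alpha+\beta+\eta)}{\sin\alpha\,\sin\beta}\le\frac{8\eta}{\alpha}.
\]
The geodesic boundary of $M$ has a collar, so $\ell$ has a positive lower bound. Hence there is $c>0$ such that the distance between any two holes is at least $c$ times the smaller of their diameters. Choose $\kappa$ with $c(\kappa-1)>2$.

At most one hole of diameter greater than $(\kappa-1)s$ can now meet the circle $\pa B(x,s)$. It meets the circle in a connected set which contains neither of the two given points, and we may assume that these points are distinct. So one of the two arcs of the circle between them, say $\tau$, misses this hole. Any hole $D$ which meets $\tau$ does so in an open subarc. Replace that subarc by the arc of $\pa D$ lying outside $B(x,s)$. The diameters of the holes tend to zero, so making all these replacements gives a continuous path, which is as required.
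\end{proof}

We now make detours at one scale after another. This method was used by Mackay--Sisto \cite{MS} to construct quasi-arcs which avoid obstacles. We need a version in which a bounded number of obstacles may cluster together.

\begin{Prop}\label{prop:avoid}
For every $m\ge1$ there is $R>0$ with the following property. Suppose that a family of non-empty closed convex subsets of $\Hb^3$, called obstacles, satisfies these conditions:
\begin{enumerate}
\item[(a)] no obstacle meets $B(o,R)$;
\item[(b)] if $y\in\widetilde M$ lies in no obstacle, then at most $m$ obstacles meet $B(y,R)$.
\end{enumerate}
Then there is a connected set $Z\subset\Lambda$, containing more than one point, such that for every $\xi\in Z$ the ray $[o,\xi)$ meets no obstacle.
\end{Prop}

\begin{proof}
Choose a path $\gamma_0$ in $\Lambda$ whose endpoints are at distance $\delta\in(0,1]$. Put
\[
\lambda=4(3\kappa)^m,\qquad \rho=\frac{\delta}{8\lambda},\qquad R=\frac8\rho,\qquad r_j=\rho^j,\qquad t_j=\log(4/r_j).
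\]
An obstacle has \textsl{generation} $j$ if its distance from $o$ lies in $[t_j,t_{j+1})$. By (a), every obstacle has generation at least $1$. The \textsl{shadow} of an obstacle is the set of $\xi\in S^2$ such that $[o,\xi)$ meets it. A convex set at distance $t$ from $o$ lies in a half-space at distance $t$, whose shadow has radius at most $2e^{-t}$. So shadows of generation $j$ have diameter at most $r_j$.

We will construct paths $\gamma_j$ in $\Lambda$, for $j\ge1$, such that
\begin{enumerate}
\item[(1)] $\gamma_j$ lies within $\lambda r_j$ of $\gamma_{j-1}$, and each endpoint of $\gamma_j$ lies within $\lambda r_j$ of the corresponding endpoint of $\gamma_{j-1}$;
\item[(2)] $\gamma_j$ is at distance at least $r_j$ from every shadow of generation $j$.
\end{enumerate}
Note that $\sum_{l>j}\lambda r_l\le\delta r_j/4$. So the endpoints of each path are at least $\delta/2$ apart, and for $l\ge j$ the path $\gamma_l$ is at distance at least $3r_j/4$ from every shadow of generation $j$. We may therefore take $Z$ to be a Hausdorff limit of a subsequence of these paths.

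Suppose that $\gamma_0,\dots,\gamma_{j-1}$ have been constructed. From each shadow of generation $j$ which has a point within $r_{j-1}$ of $\gamma_{j-1}$, choose such a point. Let $\Omega$ be the set of chosen points.

\medskip
\textbf{Step 1: counting.}\quad We claim that for $p\in\Omega$ the ball $B(p,r_{j-1})$ contains at most $m$ points of $\Omega$. Take $\xi\in\gamma_{j-1}$ within $r_{j-1}$ of $p$, and let $y\in[o,\xi)$ be at distance $t_j-1$ from $o$. Then $y\in\widetilde M$. It lies in no obstacle of generation less than $j$, by induction, and it is too close to $o$ to lie in any other obstacle.

Consider an obstacle which contributes a point to $\Omega\cap B(p,r_{j-1})$, and let $z$ be its nearest point to $o$. The angle at $o$ between $y$ and $z$ is at most $3r_{j-1}$. Moving first along a sphere about $o$ and then radially, we find that
\[
d(y,z)\le3r_{j-1}\sinh(t_j-1)+1+\log(1/\rho)\le7/\rho<R.
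\]
The claim follows from (b). In particular $\Omega$ is finite.

\medskip
\textbf{Step 2: grouping.}\quad Start with the balls $B(p,2r_j)$ for $p\in\Omega$, each with weight one. Whenever two of our balls $B(x,s)$ and $B(x',s')$, with $s\ge s'$, satisfy $d(x,x')\le\kappa(s+s')$, replace them by $B(x,3\kappa s)$ and add their weights. The new ball contains both old ones. By induction, a ball of weight $w$ is centred in $\Omega$, contains at least $w$ points of $\Omega$, and has radius at most $2r_j(3\kappa)^{w-1}$.

The first ball to have weight greater than $m$ would have radius at most $2r_j(3\kappa)^m<r_{j-1}$, contrary to Step 1. So the process ends with balls $B(x,s)$ of weight at most $m$ which cover the original balls. The enlarged balls $\overline{B(x,\kappa s)}$ are pairwise disjoint and have diameter at most $\lambda r_j$.

\medskip
\textbf{Step 3: detours.}\quad Starting from $\gamma_{j-1}$, treat in turn each of these balls $B=B(x,s)$ which meets the path. Its closure is too small to contain both endpoints. If $B$ contains the initial point, discard the part of the path before its last visit to $\overline B$. Treat the terminal point symmetrically. If $B$ contains neither, use Lemma~\ref{lem:detour} to replace the part of the path between its first and last visits to $\overline B$.

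Since the enlarged balls are disjoint, the resulting path $\gamma_j$ misses all the balls $B$, and it satisfies (1). It also satisfies (2). For if a shadow contributes a point $p$ to $\Omega$, then its open $r_j$--neighbourhood lies in $B(p,2r_j)$. Every other shadow of generation $j$ is at distance at least $r_{j-1}-\lambda r_j\ge r_j$ from $\gamma_j$.
\end{proof}

\section{Constructing the surface}\label{sec:construct}

Fix a $G_0$--equivariant map $f$ from the vertices of $X$ to $\Hb^3$, with $f(x_0)=o$. For a hyperplane $W$, let $C_W$ be the closed convex hull of the images of the endpoints of the edges dual to $W$.

\begin{Lem}\label{lem:locfin}
A compact subset of $\Hb^3$ meets $C_W$ for only finitely many hyperplanes $W$.
\end{Lem}

\begin{proof}
The stabilizer $G_W\le G_0$ acts cocompactly on the carrier of $W$, which is convex in $X$. So $G_W$ is undistorted, and hence geometrically finite. The set $C_W$ is the hull of finitely many $G_W$--orbits. Therefore $C_W/G_W$ is the union of a compact set and finitely many ends which run out into cusps, and it maps properly to $\Hb^3/G_0$. Thus a compact set meets $gC_W$ for only finitely many cosets $gG_W$. There are finitely many orbits of hyperplanes, so the lemma follows.
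\end{proof}

\begin{Thm}\label{thm:avoidE}
The group $G$ has a convex cocompact surface subgroup $\Gamma$ which avoids $E$.
\end{Thm}

\begin{proof}
We choose constants in the following order. Take $m$ from Proposition~\ref{prop:sparse}, and take $R$ from Proposition~\ref{prop:avoid} applied to $m+1$. Choose a $G$--invariant family of closed horoballs, one at each parabolic fixed point, which are more than $2R$ apart and more than $R$ from $o$. The part of $\widetilde M$ outside these horoballs lies within some distance $R_0$ of $G_0o$.

Only finitely many $g\in G_0$ satisfy $d(o,go)\le2R_0+1$. For each of them fix an edge path from $x_0$ to $gx_0$. Choose $R_1$ so that $f$ maps the vertices of all these paths to within $R_1-R_0$ of $o$. Finally, put
\[
\Bc=\{W: d(o,C_W)\le R+R_0+R_1\}.
\]
This set is finite by Lemma~\ref{lem:locfin}. Let $n$, $G_1$ and $\Wc$ be given by Proposition~\ref{prop:sparse}.

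Call two vertices of $X$ equivalent if no hyperplane in $\Wc$ separates them. Let $Y$ be the class of $x_0$, and let $\Delta$ be its stabilizer in $G_1$. The set $Y$ is an intersection of half-spaces, so it spans a convex subcomplex. Since $G_1$ permutes the classes, two vertices of $Y$ in the same $G_1$--orbit are in the same $\Delta$--orbit. So $\Delta$ acts cocompactly on this subcomplex. It is therefore finitely generated and undistorted, and hence geometrically finite.

\medskip
\textbf{$\Delta$ avoids $E$.}\quad Fix $g,h\in G$, and suppose that $e\in E\cap g^{-1}\Delta h$. Then $\psi(ge)\in\Delta\psi(h)$, so $d(\psi(ge),Y)=d(\psi(h),Y)$. No hyperplane in $\Wc$ separates two vertices of $Y$. So the number of hyperplanes in $\Wc$ which separate $\psi(g)$ from $\psi(ge)$ is at most
\[
d(\psi(g),Y)+d(\psi(h),Y).
\]
By Proposition~\ref{prop:sparse}(i), the same number is at least $\lfloor d(\psi(g),\psi(ge))/n\rfloor$. This leaves finitely many possibilities for $e$.

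By Lemma~\ref{lem:avoids}, it follows that $\Delta$ has no parabolic elements. Hence $\Delta$ is convex cocompact.

\medskip
\textbf{$\Delta$ is not free.}\quad Take as obstacles the horoballs and the closed $R_1$--neighbourhoods of the sets $C_W$ with $W\in\Wc$. None of them meets $B(o,R)$, since $\Wc\cap\Bc=\emptyset$. Suppose that $y\in\widetilde M$ lies in no obstacle. Then $d(y,go)\le R_0$ for some $g\in G_0$. If the obstacle belonging to $W$ meets $B(y,R)$, then $W\in g\Bc$. So $B(y,R)$ meets at most $m$ such obstacles, and at most one horoball. Proposition~\ref{prop:avoid} now gives a connected set $Z\subset\Lambda$ with more than one point.

Let $\xi\in Z$, and let $y_l$ be the point of $[o,\xi)$ at distance $l=0,1,2,\dots$ from $o$. The ray misses the horoballs, so there are $g_l\in G_0$ with $d(y_l,g_lo)\le R_0$ and $g_0=1$. By the choice of $R_1$, there is an edge path from $g_lx_0$ to $g_{l+1}x_0$ whose vertices map to within $R_1$ of $y_l$. This path crosses no $W\in\Wc$, for otherwise $y_l$ would lie in the obstacle belonging to $W$. Hence every $g_lx_0$ lies in $Y$. The ray therefore stays within a bounded distance of $\Delta o$, and $\xi$ is a limit point of $\Delta$.

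So the limit set of $\Delta$ contains $Z$. The limit set of a convex cocompact free group is totally disconnected, and we conclude that $\Delta$ is not free.

\medskip
The manifold $\Hb^3/\Delta$ is not closed, so it is the interior of a compact irreducible 3--manifold with non-empty boundary. Cut this manifold along compressing discs until its boundary is incompressible. Since $\Delta$ is not free, some piece is not a ball. A boundary component $\Sigma$ of this piece is $\pi_1$--injective in $\Hb^3/\Delta$. It is not a sphere, by irreducibility, and it is not a torus, since $\Delta$ has no parabolic elements. We take $\Gamma=\pi_1(\Sigma)\le\Delta$. This group avoids $E$, and it is geometrically finite without parabolics.
\end{proof}

The covering map from $\Hb^3/\Delta$ to $\Hb^3/G\cong\operatorname{int}M$ immerses $\Sigma$ in $M$.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Take $\Gamma$ from Theorem~\ref{thm:avoidE}. The toral case is part of Lemma~\ref{lem:avoids}. In the other case $A$ is a finitely generated subgroup of a cocompact Fuchsian group, so a ray ending in its limit set stays within a bounded distance of an $A$--orbit. By Lemma~\ref{lem:avoids}, this ray does not project injectively. For the last statement, note that the collar of a simple closed geodesic contains an embedded geodesic ray which spirals onto it.
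\end{proof}

\section{Finding half of a meridian}\label{sec:half}

In this section $S$ is a closed hyperbolic surface with universal cover $\Pi$, and $o$ is a point of $\Pi$. We write $|\cdot|$ for length. If $H$ is a handlebody with boundary $S$, then $K(H)$ denotes the kernel of $\pi_1(S)\to\pi_1(H)$; we use the same notation for solid tori. The next lemma rests on the classical operation of surgery along a wave. Compare \cite{Masur} and \cite[Section 2]{Easson}.

\begin{Lem}\label{lem:half}
Let $H$ be a handlebody with boundary $S$, and let $\gamma$ be a closed geodesic in $S$, not necessarily simple, which is null-homotopic in $H$. Then there is a meridian $\mu$ made of at most two geodesic arcs, each lying on a closed geodesic, such that one of them is a subarc $w$ of $\gamma$ with $|w|\ge|\mu|/2$.
\end{Lem}

\begin{proof}
Among all systems of disjoint geodesic meridians $m_1,\dots,m_g$ whose discs cut $H$ into a single ball, choose one of least total length. Cutting $S$ along it gives a planar surface $F$, with two boundary circles $m_i^\pm$ for each $i$. An embedded loop in $F$ which consists of one or two geodesic arcs bounds a disc in $H$. It is essential in $S$, since $\Pi$ contains no geodesic monogons or bigons. So it is a meridian.

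If $\gamma$ crosses no $m_i$, then some subarc of $\gamma$ is an embedded loop in $F$, and we take $\mu=w$ to be this loop. Otherwise, the crossings spell a non-empty cyclic word which is trivial in the free group $\pi_1(H)$. Two consecutive letters cancel. So $\gamma$ has a subarc $w$ which lies in $F$ and has both ends on the same boundary circle, say $m_1^+$. If $w$ is not embedded then it contains an embedded loop, and we finish as before.

Suppose that $w$ is embedded. Its ends divide $m_1^+$ into arcs $\alpha$ and $\beta$, and both $w\cup\alpha$ and $w\cup\beta$ are meridians. Choose the names so that $m_1^-$ lies in the component of $F-w$ adjacent to $\alpha$. When pushed into that component, $w\cup\alpha$ separates $m_1^+$ from $m_1^-$ in $F$. It can therefore replace $m_1$ in the system. By minimality $|w|+|\alpha|\ge|\alpha|+|\beta|$, and we take $\mu=w\cup\beta$.
\end{proof}

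\begin{Cor}\label{cor:coset}
Let $A\le\pi_1(S)$ be finitely generated, and let $s\in\pi_1(S)$. There is a constant $r$ with the following property. Suppose that $H$ is a handlebody with boundary $S$ such that $K(H)\cap As$ contains a non-trivial element. Then there are a meridian $\mu$ as in Lemma~\ref{lem:half}, and a geodesic segment $w_0\subset\Pi$ in the $r$--neighbourhood of $Ao$, such that $w_0$ projects injectively into $\mu$ and $|w_0|\ge|\mu|/4$.
\end{Cor}

\begin{proof}
Let $\nu=as$ be such an element. Let $J$ be the segment of its axis between the orthogonal projections of $o$ and $\nu o$. The length of $J$ is at least the systole of $S$, so $J$ lies within a distance of $[o,\nu o]$ which depends only on $S$. Now $d(\nu o,ao)=d(so,o)$, and $Ao$ is quasiconvex. So $J$ lies within a distance $r$ of $Ao$, where $r$ depends only on $S$, $o$, $A$ and $s$.

The segment $J$ runs once round the closed geodesic $\gamma$ representing $\nu$. Apply Lemma~\ref{lem:half} to $\gamma$. The image of the ends of $J$ cuts $w$ into at most two pieces, so a subarc of $w$ of length $|w|/2$ lifts to a segment $w_0\subset J$.
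\end{proof}

\begin{Cor}\label{cor:survive}
Given finitely many non-trivial elements of the fundamental group of a closed surface, there is a handlebody bounded by that surface in which all of them remain non-trivial.
\end{Cor}

\begin{proof}
This is clear in genus at most one. In higher genus, Lemma~\ref{lem:half} shows that it is enough to find a handlebody in which none of a certain finite set of simple closed curves is a meridian. Start with any handlebody. Its meridians are nowhere dense in projective lamination space \cite{Masur}, so there is a pseudo-Anosov map whose attracting lamination is not a limit of meridians. A high power of this map takes none of the given curves to a meridian. We reglue by this power, as in \cite[Theorem 4]{Lackenby}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We pass from the boundary to the whole manifold by group-theoretic Dehn filling.

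\begin{Thm}[Osin, Groves--Manning]\label{thm:filling}
Let $\Gamma\le G$ be quasiconvex relative to $P_1,\dots,P_k$. For each $i$ there is a finite list $\mathcal L_i$ of cosets $As$, where $s\in P_i$ and $A=P_i\cap g^{-1}\Gamma g$ for some $g\in G$, with the following property. Suppose that $K_i$ is a normal subgroup of $P_i$, and that
\[
K_i\cap As\subset\{1\}\qquad\text{for all $i$ and all }As\in\mathcal L_i.\tag{$*$}
\]
Let $\overline G$ be the quotient of $G$ by the normal closure of $\bigcup_iK_i$. Then each $P_i/K_i$ injects into $\overline G$, and $\overline G$ is hyperbolic relative to these subgroups. Moreover, $\Gamma$ injects into $\overline G$, with relatively quasiconvex image.
\end{Thm}

We explain how this follows from the published statements. The assertions about $P_i/K_i$ hold for all sufficiently long fillings, that is, whenever the $K_i$ miss a certain finite set of non-trivial elements \cite{Osin,GM1}. By \cite[Propositions 4.5 and 4.6]{GM2}, if the filling is sufficiently long and $\Gamma$--wide, then the image of $\Gamma$ is relatively quasiconvex and the induced filling of $\Gamma$ injects into $\overline G$. Wideness asks, for finitely many pairs $(A,s)$ as above, that $K_i\cap As\ne\emptyset$ only if $s\in A$. The induced filling is the quotient of $\Gamma$ by conjugates of the groups $K_i\cap A$, for the same finitely many $A$. So, for suitable finite lists, $(*)$ implies that the filling is long and wide and that the induced filling is $\Gamma$ itself.

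\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma=\pi_1(\Sigma)$ be given by Theorem~\ref{thm:avoidE}, and take the lists $\mathcal L_i$ from Theorem~\ref{thm:filling}. Give each toral $S_i$ a flat metric.

Let $As\in\mathcal L_i$, and suppose that $H$ is a handlebody with boundary $S_i$ for which $K(H)\cap As$ contains a non-trivial element. We claim that $H$ has a meridian whose length is bounded independently of $H$. If $S_i$ is a torus, then $A$ is trivial by Lemma~\ref{lem:avoids}, so $s$ is a non-zero multiple of the meridian. Otherwise, the segment $w_0$ of Corollary~\ref{cor:coset} is simple and lies within $r$ of $Ao_i$. Lemma~\ref{lem:avoids} bounds its length, and $|\mu|\le4|w_0|$. This proves the claim.

The lists are finite, so one bound $L$ serves for all of them. Let $\Cc$ consist of one curve from each isotopy class of essential simple closed curves on $\pa M$ which has a representative of length at most $L$. We increase $L$ so that $\Cc$ contains the exceptional curves of \cite[Theorem 1]{Lackenby}. We have shown that if $H_i$ is a handlebody bounded by $S_i$, with no meridian in $\Cc$, then $K(H_i)$ satisfies the condition on $K_i$ in $(*)$.

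\medskip
\textbf{Case I: handlebodies.}\quad Take $K_i=K(H_i)$. Then $\overline G=\pi_1(M\cup_\phi\Hc)$, so $\Sigma$ is $\pi_1$--injective by Theorem~\ref{thm:filling}. The manifold is hyperbolic by \cite{Lackenby} and geometrization. The image of $\Gamma$ is finitely generated and relatively quasiconvex. Its intersections with conjugates of the free groups $P_i/K_i$ are therefore finitely generated, and so are undistorted in those groups. By \cite[Theorem 1.4]{Hruska}, it follows that $\Gamma$ is undistorted in $\overline G$. Thus $\Sigma$ is quasi-Fuchsian, which proves (i).

\medskip
\textbf{Case II: arbitrary manifolds.}\quad We may assume that $N$ is connected. Let $Q_i$ be the component of $N-\operatorname{int}M$ containing $S_i$, and let $K_i$ be the kernel of $P_i\to\pi_1(Q_i)$. We will find a handlebody $H_i$ bounded by $S_i$, with no meridian in $\Cc$, such that $K_i\le K(H_i)$.

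Compress $S_i$ in $Q_i$ as far as possible. This gives a compression body $V\subset Q_i$ with outer boundary $S_i$, whose inner boundary components $F_1,\dots,F_t$ may include spheres. By the loop theorem each $F_j$ is $\pi_1$--injective on both sides. So $\pi_1(V)$ injects into $\pi_1(Q_i)$, and $K_i$ is the kernel of $P_i\to\pi_1(V)$.

The group $\pi_1(V)$ is the free product of the groups $\pi_1(F_j)$ and a free group. By Dehn's lemma, the curves of $\Cc$ on $S_i$ are non-trivial in it. Write them in normal form. By Corollary~\ref{cor:survive}, we can fill each $F_j$ with a handlebody or ball in which none of the letters of these normal forms becomes trivial. This turns $V$ into a handlebody $H_i$, whose fundamental group is the corresponding free product of quotients. The curves of $\Cc$ remain non-trivial in $H_i$, and $K_i\le K(H_i)$, as required.

Hence the groups $K_i$ satisfy $(*)$. By van Kampen's theorem, $\pi_1(N)$ is the fundamental group of a graph of groups. Its vertex groups are $\overline G$ and the fundamental groups of the components of $N-\operatorname{int}M$, and its edge groups are the $P_i/K_i$. The edge groups inject on one side by definition, and on the other by Theorem~\ref{thm:filling}. So $\overline G$ injects into $\pi_1(N)$, and hence so does $\Gamma$. This proves (ii).
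\end{proof}

The condition on $\Cc$ cannot be replaced by the condition that the filled manifold be hyperbolic. Let $N$ be any closed hyperbolic 3--manifold. By a theorem of Myers \cite{Myers}, applied to arcs in the complement of a ball, there is a handlebody $H\subset N$ with simple exterior $M$ such that $\pi_1(H)\to\pi_1(N)$ is onto. A closed $\pi_1$--injective surface of positive genus in $N$ lifts to the cover determined by its fundamental group, and it separates the two ends of that cover. The preimage of $H$ is connected and runs out both ends. So the surface meets $H$, and no such surface lies in $M$.

\section{Arbitrary surfaces and large distance}\label{sec:distance}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The group $\Gamma$ is relatively quasiconvex, so Theorem~\ref{thm:filling} applies. Fix a coset $As\in\mathcal L_i$, and suppose that $H$ is a handlebody bounded by $S_i$ such that $K(H)\cap As$ contains a non-trivial element. It suffices to show that $H$ has a meridian in a bounded subset of the curve graph which does not depend on $H$. We use repeatedly the fact that a bound on intersection number gives a bound on distance.

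Suppose first that $S_i$ is a torus. Then $A$ is trivial or cyclic. If it is trivial, the meridian is the slope of $s$. If $A=\langle a\rangle\ne1$, then some $a^js$ is a non-zero multiple of the meridian. So the intersection number of the meridian with $a$ is at most that of $s$ with $a$.

Now let $S_i$ be hyperbolic, and take $\mu$ and $w_0$ from Corollary~\ref{cor:coset}. There are finitely many isotopy classes of curves of bounded length, so we may assume that $|\mu|$ is large. In particular $A\ne1$. The index of $A$ in $P_i$ is infinite. Otherwise the closed surface group $A$ would also have finite index in a conjugate of $\Gamma$, and by malnormality this conjugate would lie in $P_i$.

By Scott's theorem \cite{Scott}, the convex core of $\Pi_i/A$ embeds in a finite cover $S'$ of $S_i$. Let $z\subset S'$ be a boundary geodesic of this core, or the core itself if $A$ is cyclic. Each lift of $z$ to $\Pi_i$ has the convex hull of the limit set of $A$ in one of its closed half-planes. So a lift which crosses $w_0$ passes within a bounded distance of an endpoint of $w_0$. It follows that the image $w'$ of $w_0$ in $S'$ crosses $z$ a bounded number of times. The arc $w'$ is embedded, and it lies in a component $\mu'$ of the preimage of $\mu$.

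Fix a geodesic triangulation of $S'$ whose vertices lie on no closed geodesic. There are constants $c_1,c_2>0$, independent of $H$, such that $\mu'$ meets the edges in at most $c_1|\mu|$ points, while $w'$ meets some edge $e$ in at least $c_2|\mu|+1$ points. Hence there is a subarc $e'\subset e$, joining two points of $w'\cap e$ which are adjacent along $e$, whose interior meets $\mu'$ in at most $c_1/c_2$ points.

The union of $e'$ and the subarc of $w'$ between its ends is a simple closed curve. It is essential, since it consists of two geodesic arcs, and it has bounded intersection number with both $\mu'$ and $z$. So $\mu'$ is at bounded distance from $z$ in the curve graph of $S'$. Rafi--Schleimer \cite{RS} proved that taking a curve to a component of its preimage in a finite cover is a quasi-isometric embedding of curve graphs. Therefore $\mu$ lies in a bounded subset of the curve graph of $S_i$ which does not depend on $H$.
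\end{proof}

\section{Surfaces which cannot avoid the boundary}\label{sec:windows}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Let $\Gamma$ be a surface subgroup, and let $M_\Gamma$ be the corresponding cover of $M$. A compact core of $M_\Gamma$ is a product, so $M_\Gamma$ contains an embedded closed incompressible surface $\Sigma$ with fundamental group $\Gamma$. Isotope $\Sigma$ to be normal with respect to the lifted decomposition into truncated tetrahedra. This gives $\Sigma$ a cell structure with $v$ vertices, $e$ edges, $t$ triangles and $q$ quadrilaterals. We have $2e=3t+4q$, and the hypothesis on valences gives $2e\ge12v$.

Label the two sides of $\Sigma$ by $+$ and $-$. Each edge of $\Sigma$ is a normal arc in a face, and it cuts off one truncated vertex of that face. Give the edge the sign of its side which faces this vertex. The three edges of a triangle have the same sign, which we assign to the triangle. The signs alternate round a quadrilateral.

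Let $\Sigma^+$ be the subcomplex consisting of all vertices, the positive edges and the positive triangles. Define $\Sigma^-$ similarly. Then $\Sigma^+$ can be homotoped into $\pa M_\Gamma$. To do this, slide each vertex in the positive direction to the end of the edge of the triangulation containing it, and slide each positive edge or triangle to the truncated vertex which it cuts off. The same holds for $\Sigma^-$. Now
\[
\chi(\Sigma^+)+\chi(\Sigma^-)=2v-e+t\le t-\tfrac23e=-\tfrac43q.
\]
If $q>0$, one of the two terms on the left is negative. If $q=0$, all the triangles have the same sign, so one of the two subcomplexes is $\Sigma$. In either case we may assume that $\chi(\Sigma^+)<0$.

The complement $\Sigma-\Sigma^+$ deformation retracts to the graph dual to the negative edges. This graph has a vertex of valence three for each negative triangle, and a vertex of valence two for each quadrilateral. So every component of the complement has non-positive Euler characteristic.

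Let $T$ be a regular neighbourhood of $\Sigma^+$ in $\Sigma$. Let $T'$ be the union of $T$ with all the discs in $\Sigma$ bounded by components of $\pa T$. Since $T'$ is obtained from $T$ by adding some complementary components, $\chi(T')\le\chi(T)<0$. Take a component $T'_0$ of $T'$ with negative Euler characteristic. It is obtained from a component $T_0$ of $T$ by capping off some boundary circles with discs, and its remaining boundary circles are essential in $\Sigma$. So $\pi_1(T'_0)$ is a non-abelian subgroup of $\Gamma$, and it is the image of $\pi_1(T_0)$. Since $T_0$ can be homotoped into $\pa M_\Gamma$, this subgroup is conjugate into the fundamental group of a component of $\pa M$.
\end{proof}

\end{document}
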